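\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Mating anti-polynomials and anti-mating polynomials]{Mating unicritical anti-polynomials and anti-mating unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two postcritically finite unicritical anti-polynomials are shown to be mateable if and only if their external rays form no invariant loop. Such a loop can be arbitrarily long. A postcritically finite pair of unicritical polynomials of degree $d$ is shown to have an anti-mating if and only if $d+1$ specified fixed rays land at distinct points.
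\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unicritical anti-polynomials and unicritical pairs}
Let $d\ge2$, let $\C_1$ and $\C_2$ be two copies of the complex plane, and let $c_j\in\C_j$. We consider two types of self-map $f$ of $\C_1\sqcup\C_2$:
\begin{align*}
&\text{type A:} && f:\C_j\to\C_j, && z\mapsto \bar z^{\,d}+c_j, && j=1,2;\\
&\text{type B:} && f:\C_{3-j}\to\C_j, && z\mapsto z^d+c_j, && j=1,2.
\end{align*}
A map of type A is a pair of unicritical anti-polynomials. A map of type B is a pair of unicritical polynomials that exchange the two planes. In both cases the critical points are the two origins and the critical values are $c_1$ and $c_2$. We assume throughout that the postcritical set $P=\{f^n(c_j): n\ge0,\ j=1,2\}$ is finite.

The second iterate $Q_j=f^2|_{\C_j}$ is a monic postcritically finite polynomial of degree $d^2$. Write $K_j$, $J_j$ and $R_j(t)$ for its filled Julia set, its Julia set and its external ray of angle $t\in\R/\Z$. We use the following standard facts (see \cite{DH84}, \cite{Mil06}, and the shrinking lemma of \cite{LM97}).
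\begin{enumerate}
\item[(P1)] $J_j$ is connected and locally connected. Thus all rays land, and the closed rays depend continuously on the angle.
\item[(P2)] Periodic rays land at periodic points. The rays landing at a periodic point are periodic and have a common period. At most two rays land at a point with infinite orbit.
\item[(P3)] If a path in $\C_j$ avoids the superattracting cycles, then the diameters of its lifts under $Q_j^n$, and their distances to $J_j$, tend to zero uniformly as $n\to\infty$.
\end{enumerate}

\subsection{Mating and anti-mating: the setting and the main theorem}
Compactify each plane by a circle of directions, and identify the direction $t$ of $\C_1$ with the direction $-t$ of $\C_2$. The result is a sphere $S^2=\C_1\sqcup E\sqcup\C_2$. We parametrize the equator $E$ by the directions of $\C_1$. The map $f$ extends to a branched covering $F:S^2\to S^2$ with $d$ sheets. For type A it reverses orientation and is called the \emph{formal mating}. For type B it preserves orientation and is called the \emph{formal anti-mating}. In both cases
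$$F(t)=-dt\qquad\text{for } t\in E,$$
and $F^2$ is the usual formal mating of $Q_1$ and $Q_2$.

From here on, a \emph{ray} is one of the closed arcs
$$R_t=\overline{R_1(t)}\cup\overline{R_2(-t)}\subset S^2.$$
It joins $J_1$ to $J_2$, and $F$ maps it homeomorphically onto $R_{-dt}$. The \emph{classes} are the equivalence classes of the smallest equivalence relation on $S^2$ under which all points of a ray are equivalent. A \emph{loop} is a Jordan curve made of finitely many rays. A loop $C$ is \emph{invariant} if $F(C)=C$.

\begin{defi}\label{realizable}
The map $F$ is \emph{realizable} if there are a map $G:\EC\to\EC$, anti-rational for type A and rational for type B, and a uniform limit $\phi:S^2\to\EC$ of orientation-preserving homeomorphisms, such that
\begin{enumerate}
\item $\phi\circ F=G\circ\phi$;
\item the fibers of $\phi$ are exactly the classes;
\item $\phi$ is conformal in the interiors of $K_1$ and $K_2$.
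\end{enumerate}
We then call the pair \emph{mateable} (type A) or \emph{anti-mateable} (type B).
\end{defi}

The following theorem characterizes the realizable maps of both types.

\begin{main}
Let $d\ge 2$ and let $f$ be postcritically finite.
\begin{enumerate}
\item[(A)] The anti-polynomials $\bar z^{\,d}+c_1$ and $\bar z^{\,d}+c_2$ are mateable if and only if $F$ has no invariant loop. There is at most one invariant loop, and it consists of $2r$ rays with $r$ odd. For $d=2$, every odd $r$ occurs.
\item[(B)] A pair of type B is anti-mateable if and only if the external rays $R_1(k/(d+1))$, $0\le k\le d$, land at pairwise distinct points.
\end{enumerate}
\end{main}

For $d=2$, part (B) asks only whether the rays of angles $0$, $1/3$, $2/3$ of the quartic polynomial $(z^2+c_2)^2+c_1$ land at three different points. In part (A) the fixed rays do not suffice. For each $r$, the existence of an invariant loop with $2r$ rays is a finite question about the angles of period dividing $r$. We do not list all invariant loops, and we give no explicit bound for $r$ in terms of $P$.

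The proof has a combinatorial half and an analytic half. In Sections \ref{loops} and \ref{shape} we show that a loop of rational rays forces a loop in a fixed class, and we determine the shape of that class. In Sections \ref{candidate} and \ref{semi} we assume that there is no such loop. We realize $F^2$ by the theorems of Thurston and Rees--Shishikura, and then realize its square root $F$. Section \ref{long} constructs the long loops.

\subsection{Some earlier results}
Mating is due to Douady and Hubbard \cite{Dou83}. By the work of Rees \cite{Ree92}, Tan \cite{Tan92} and Shishikura \cite{Shi00}, two postcritically finite quadratic polynomials are mateable exactly when they lie in non-conjugate limbs of the Mandelbrot set. Tan's paper also treats unicritical polynomials of higher degree. These results do not apply to $Q_1$ and $Q_2$, which have several critical points. For such polynomials, Shishikura and Tan \cite{ST00} found obstructions that do not come from loops of rays.

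For anti-polynomials, Lodge, Luo and Mukherjee \cite[Theorem 1.3]{LLM22} settled the case where one map is critically fixed and the other is postcritically finite and hyperbolic. There the mating exists exactly when the glued space is a sphere. For two critically fixed maps, this means that there is no loop of two rays. Their theorem is applied to matings with reflection groups in \cite{LMMN}. The only critically fixed map in our family is $\bar z^{\,d}$. Thurston's theory for orientation-reversing maps is developed by Geyer and Hlushchanka in \cite{GH}.

Anti-matings with a superattracting cycle of period two were studied by Ahmadi Dastjerdi \cite{Ahm91} and Timorin \cite{Tim08}. Jung \cite[Section 1]{Jun17} announced results on quadratic anti-matings analogous to those on matings, and noted that a complete combinatorial description was lacking. As far as we recall, the quadratic case of the condition in (B) was proposed in his unpublished work. We know of no proof of it in the literature.

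Several of our steps adapt known arguments. The search for a fixed class and the proof of Lemma \ref{noobs} follow ideas of Rees and Tan \cite{Tan92}. The passage from Levy cycles to classes in Lemma \ref{nolevy} follows \cite{Tan92} and \cite{ST00}.

\section{Ray classes that contain a loop}\label{loops}

Every ray ending at $F(x)$ lifts to a ray ending at $x$, so $F$ maps classes onto classes. We call a class \emph{finite} if it is a union of finitely many rays. It is then a connected plane graph whose edges are rays. We call a class \emph{rational} if it contains a ray of rational angle. By (P2), a class containing a periodic ray is finite. Hence every rational class is finite and eventually periodic.

On a cycle of finite classes, $F$ is surjective and therefore permutes the rays and the vertices. The vertices are periodic points in the Julia sets, so they are not critical. Thus $F$ is injective near such a cycle. The only preimage of a critical value is a critical point, so the cycle contains no critical value either.

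A \emph{face} is a component of the complement of a finite class. It is an open disk and a union of classes. The \emph{length} $|X|$ of a set $X\subset S^2$ is the Lebesgue measure of $X\cap E$. Every face has positive length. We have $|F^{-1}(X)|=|X|$, and $|F(X)|=d|X|$ whenever $F$ is injective on $X$. Since distinct classes are disjoint and connected, two faces that meet and do not cover the sphere are nested. If they are nested and different, the smaller one has compact closure in the larger one and is strictly shorter.

\begin{lem}\label{necessary}
If a finite class contains a loop, then $F$ is not realizable.
\end{lem}

\begin{proof}
The class has at least two faces, each an open union of classes. Its image under $\phi$ would be a point that disconnects $\EC$.
\end{proof}

\begin{lem}\label{faces}
Let $C'$ and $C=F(C')$ be periodic finite classes. If a face $D$ of $C$ does not contain both critical values, then $F$ maps some face of $C'$ homeomorphically onto $D$.
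\end{lem}

\begin{proof}
The components of $F^{-1}(D)$ are disks. Choose one, $D'$, whose boundary meets $C'$. The set $\partial D'$ is connected and lies in $F^{-1}(C)$, so it lies in $C'$. Hence $D'$ is a face of $C'$. The proper map $F:D'\to D$ is injective near the boundary, so it is a homeomorphism.
\end{proof}

\begin{lem}\label{nest}
Suppose that a face $D_0$ contains both critical values and is disjoint from $F^{-1}(D_0)$. Then some finite class $Z$ with $F(Z)=Z$ contains a loop.
\end{lem}

\begin{proof}
The continuum $\Delta=S^2\setminus D_0$ has a disk neighborhood without critical values. So $F^{-1}(\Delta)$ has $d$ components, each mapped homeomorphically onto $\Delta$. One of them contains $D_0$. Let $g$ be the corresponding inverse branch. It maps the classes in $\Delta$ onto classes, and the faces in $\Delta$ onto faces.

The set $D_1=S^2\setminus g(\Delta)$ is a face disjoint from $D_0$. For $j\ge1$, put $D_{j+1}=g(D_j)$ as long as $D_j\cap D_0=\emptyset$. The faces $D_1,D_2,\dots$ are pairwise disjoint, because $g$ is injective and omits $D_1$. Moreover,
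$$|D_1|=1-\frac{1-|D_0|}{d}>1-\frac1d,\qquad |D_j|=d^{\,1-j}|D_1|.$$
An infinite sequence would have total length greater than $1$. So there is a least $q\ge2$ for which $D_q$ meets $D_0$. Both of these faces avoid $D_1$, so they are nested. Set
$$X_0=S^2\setminus(D_0\cup\dots\cup D_{q-1}),\quad\text{so that}\quad g(X_0)=S^2\setminus(D_1\cup\dots\cup D_q).$$
If $D_q\subsetneq D_0$, then $|g(X_0)|>|X_0|$, contrary to $|g(X_0)|=|X_0|/d$. Hence $D_0\subset D_q$ and $g(X_0)\subset X_0$.

The sets $X_n=g^n(X_0)$ decrease. By induction, $X_n$ is the complement of $q$ disjoint faces, which contain $D_0,\dots,D_{q-1}$ respectively. Thus $X_n$ is a continuum, it is a union of classes, and it separates $D_0$ from $D_1$. The set $Z=\bigcap_nX_n$ inherits these three properties, and $g(Z)=Z$.

The number of components of $X_n\cap E$ is finite and independent of $n$, while $|X_n|\to0$. So $Z$ contains only finitely many rays. Each $\partial X_n$ lies in a finite union of rays. Hence a component of the interior of $K_j$ that met $Z$ would have its closure in $Z$, and $Z$ would contain infinitely many rays. It follows that $Z$ is a finite class. It is fixed by $F$, and it contains a loop because it separates the sphere.
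\end{proof}

\begin{prop}\label{fixed}
If a rational class contains a loop, then some fixed finite class contains a loop.
\end{prop}

\begin{proof}
We find a face to which Lemma \ref{nest} applies.

\textbf{Case 1:} a periodic rational class contains a loop. Among all faces of the classes in its cycle, choose a shortest one, $D_0$, and let $C$ be its class. By Lemma \ref{faces}, $D_0$ contains both critical values. So $U=F^{-1}(D_0)$ is connected, and $|U|=|D_0|$.

The class $F(C)$ does not lie in $D_0$. Otherwise, a face of $F(C)$ not containing $C$ would lie strictly inside $D_0$. Therefore $U\cap C=\emptyset$, and $U$ is either contained in $D_0$ or disjoint from it. The complement of $U$ has $d$ components, each of positive length. If $U\subset D_0$, all but one of them lie in $D_0$, which gives $|D_0|>|U|$. Hence $U\cap D_0=\emptyset$.

\textbf{Case 2:} all periodic rational classes are trees. Then there is a rational class $C$ containing a loop such that $V=F(C)$ is a tree. The tree $V$ contains both critical values, since otherwise its preimage would consist of trees. So $C=F^{-1}(V)$, and each of the $d$ faces of $C$ is mapped homeomorphically onto $S^2\setminus V$. Let $S$ be the face containing $V$, and let $g:S^2\setminus V\to S$ be the inverse branch. Put $A_1=S^2\setminus S$, and put $A_{j+1}=g(A_j)$ as long as $A_j\cap V=\emptyset$. These sets are pairwise disjoint.

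Suppose that the process never stops. Then the whole forward orbit of $V$ lies in $S$, because a first exit at time $n$ would give $V\subset A_{n+1}$. Since $F$ is injective on $S$ and $V$ is eventually periodic, $V$ is periodic. This is impossible, as $V$ contains a critical value.

Hence $V\subset A_q$ for some $q\ge2$. The set $A_q$ is the union of the class $g^{q-1}(C)$ and all but one of its faces. This class is not a tree, so $V$ lies in a face $D_0\subset A_q$. Then $D_0$ contains both critical values, and $F(D_0)\subset A_{q-1}$ is disjoint from $D_0$.
\end{proof}

\section{The shape of a fixed ray class}\label{shape}

\subsection{Faces and end sectors}
Let $Z$ be a fixed finite class with $n\ge2$ faces. Apply Lemma \ref{faces} repeatedly, starting from any face. The length decreases at each step, so we reach a face containing both critical values. Thus the faces can be labeled so that
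\begin{equation}\label{chain}
c_1,c_2\in B_1,\qquad F:B_i\to B_{i+1}\ \text{ is a homeomorphism for } 1\le i<n.
\end{equation}
The \emph{core} $C$ of $Z$ is obtained by repeatedly deleting rays with an endpoint of valence one. It contains every loop of $Z$, and $F(C)=C$. Property \eqref{chain} passes to the faces of $C$, which we denote by $B_i$ from now on. All valences $\nu(x)$ in $C$ are at least $2$, and Euler's formula gives $\sum_x(\nu(x)-2)=2n-4$. In particular, $C$ is a loop if $n=2$.

Since $F$ is a homeomorphism near $C$, it permutes the vertices, rays, corners and face boundaries of $C$. Extend this action linearly over the rays and by coning over the faces. We obtain a homeomorphism $h$ of $S^2$ of finite order, which preserves orientation exactly when $F$ does. By \eqref{chain}, it permutes the $n$ faces cyclically. By Ker\'ekj\'art\'o's theorem \cite{CK94}, $h$ is conjugate to an orthogonal map. A nontrivial rotation has only two fixed points. Hence an orientation-preserving power of $h$ that preserves three faces is the identity.

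An \emph{end sector} is a component of $\C_j\setminus C$ with only one vertex on its boundary. It is bounded by parts of two rays and by one arc of $E\setminus C$. The vertices in $\C_j$ and the components of $\C_j\setminus C$, joined according to incidence, form a tree whose leaves are the end sectors. Therefore
\begin{equation}\label{count}
\#\{\text{end sectors in }\C_j\}\ \ge\ 2+\sum_{x\in\C_j}(\nu(x)-2).
\end{equation}
By \eqref{chain}, for $i<n$ the map $F$ takes the end sectors in $B_i$ bijectively to those in $B_{i+1}$.

\begin{lem}\label{sector}
Let $W$ be an end sector. Let $W^-$ be the component of $(\C_1\sqcup\C_2)\setminus C$ at the corner that $F$ maps to the corner of $W$.
\begin{enumerate}
\item[(a)] If $W$ contains no critical value, then $W^-$ is an end sector and $F:W^-\to W$ is a homeomorphism.
\item[(b)] If $W$ contains a critical value and $W^-$ is an end sector, then $|W^-|>1-1/d$ and $h^2=\id$.
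\end{enumerate}
\end{lem}

\begin{proof}
(a) The closed disk $\overline W$ contains no critical value. Its lift at the corner of $W^-$ is bounded by parts of two rays of $C$ and by an arc of $E$. The interior of the lift avoids $C$, since $F(C)=C$. So this interior is $W^-$.

(b) The two rays bounding $W^-$ cut its plane into two closed sectors. Let $U$ be the one that does not contain the origin. The rotations of $U$ by the $d$-th roots of unity have disjoint boundary ray pairs and equal lengths, and they all omit the origin. So they are pairwise disjoint and $|U|<1/d$. It follows that $F$ maps $U$ homeomorphically onto a sector that is bounded by the rays of $W$ and omits the critical value. This sector is not $W$, so $U$ is the sector complementary to $W^-$. Thus $|W^-|>1-1/d$.

All angles of $C$ now lie in a closed arc of length less than $1/d$. On this arc, $t\mapsto-dt$ reverses the cyclic order. A permutation of a finite subset of the circle that reverses the cyclic order is an involution. Hence $F^2$ fixes every ray and every vertex of $C$, and $h^2=\id$.
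\end{proof}

In case (a), $W^-$ is shorter than $W$. So every end sector can be traced back, through end sectors, to one that contains a critical value.

\subsection{Anti-matings}

\begin{prop}\label{typeB}
For type B, the core $C$ is a loop made of two fixed rays.
\end{prop}

\begin{proof}
Here $h$ is a nontrivial rotation. It preserves no face, and it fixes no vertex because $F$ exchanges the planes. So its two fixed points are midpoints of two rays, each of which it reverses. Therefore $h^2=\id$ and $n=2$, and $C$ is a loop containing two fixed rays.

By \eqref{count}, there are at least four end sectors, so at least two lie in $B_1$. Let $W$ be one of these. Since $h^2=\id$, we have $W^-=F(W)$, which is an end sector longer than $W$. By Lemma \ref{sector}(a), $W$ contains a critical value. By Lemma \ref{sector}(b), $|F(W)|>1/2$. We thus have two distinct end sectors of length greater than $1/2$. They must lie on the two sides of one arc of $E\setminus C$. The two rays at the ends of this arc have both endpoints in common, so they make up $C$.
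\end{proof}

\subsection{Matings of anti-polynomials}

\begin{prop}\label{typeA}
For type A, the core $C$ is an invariant loop.
\end{prop}

\begin{proof}
Suppose that $n\ge3$, so that $h^2\ne\id$. We find an end sector $W$ that contradicts Lemma \ref{sector}(b).

\textbf{Case 1:} $n$ is even. Then $h^n$ preserves orientation and all faces, so $h^n=\id$. Take an end sector $W$ containing a critical value. It lies in $B_1$, so $W^-=F^{n-1}(W)$ is an end sector.

\textbf{Case 2:} $n$ is odd. Then $h^2$ is a rotation of order $n$ that permutes the faces cyclically. Its two fixed points lie neither in a face nor in the interior of a ray. So they are vertices, each of valence at least $n$. The map $h$ exchanges them, since otherwise it would be a reflection and $h^2=\id$. As $F$ preserves the planes, both vertices lie in the same plane $\C_j$.

By \eqref{count}, the number $m$ of end sectors in $\C_j$ is at least $2n-2>n$. Each face contains equally many of them, so $n$ divides $m$ and $m\ge2n$. The plane $\C_j$ contains only one critical value. By Lemma \ref{sector}(a), its end sectors are therefore $W,F(W),\dots,F^{m-1}(W)$, where $c_j\in W$. Since $h^{2n}=\id$, the component $W^-=F^{2n-1}(W)$ is an end sector.

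Both cases are impossible, so $n=2$.
\end{proof}

\begin{prop}\label{odd}
For type A, there is at most one invariant loop. It has $2r$ rays with $r$ odd. Its rays and vertices have a common period $p$ dividing $r$, and $p=1$ only if $r=1$.
\end{prop}

\begin{proof}
An invariant loop $C$ has rational angles, so it lies in a fixed finite class. By Proposition \ref{typeA}, it is the core of that class. A second invariant loop $C'$, with faces $B_1'$ and $B_2'$, would therefore be disjoint from $C$. Since $F(B_1)=B_2$, we have $C'\subset B_2$, and likewise $C\subset B_2'$. Then $B_1$ and $B_1'$ are disjoint, although both contain the critical values.

The set $\C_1\setminus C$ has $r+1$ components, and $F$ maps those in $B_1$ bijectively to those in $B_2$. So $r$ is odd. The map $h$ reverses the orientation of the sphere and exchanges the two faces, so it rotates $C$. It preserves the set of $r$ vertices in $\C_1$, so its order $p$ on $C$ divides $r$. If $p=1$, an arc of $E\cap B_1$ and its image in $B_2$ have the same endpoints. Their closures then cover $E$, and $r=1$.
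\end{proof}

\section{The rational map for the second iterate}\label{candidate}

In this section and the next, \emph{we assume that every rational class is a tree}. We also set aside the case $c_1=c_2=0$, which is realized by $\bar z^{\,d}$ or $z^{-d}$.

\subsection{The degenerate mating}
Let $Y$ be the union of the classes that meet $P$. Both $Y$ and $F^{-1}(Y)\supset Y$ are finite disjoint unions of trees and points. The critical values lie in different components of $Y$, since the preimage of a tree containing both has a loop. Collapse each component of $Y$ to a point. This gives a sphere $\Sigma$ with a finite marked set $P'$. The map induced by $F$ on $\Sigma$ crushes each component of $F^{-1}(Y)\setminus Y$ to a marked point. On a small disk around each such component, replace it by a branched covering with the same boundary values, branched only over that marked point.

The result is a branched covering $F':\Sigma\to\Sigma$ with two critical points and postcritical set $P'$. We identify $\Sigma\setminus P'$ with $S^2\setminus Y$. Curves there have the same preimages under $F'$ and under $F$, up to isotopy and with the same degrees.

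The same construction, applied to $F^2$, gives the \emph{degenerate mating} of $Q_1$ and $Q_2$. (In \cite{Tan92} and \cite{Shi00}, some trees carrying a single postcritical point are left uncollapsed. This does not change the Thurston class.) The degenerate mating is Thurston equivalent to $(F')^2$. Indeed, the two maps differ only on unmarked disks, each of which they map onto a disk with one marked point.

\subsection{Absence of obstructions}
A simple closed curve in $\Sigma\setminus P'$ is \emph{essential} if each of its sides contains at least two marked points. A \emph{multicurve} $\Gamma$ is a finite family of disjoint, pairwise non-isotopic essential curves. The $(\delta,\gamma)$ entry of its Thurston matrix is the sum of $1/\deg(F'|_{\gamma'})$ over the components $\gamma'$ of $(F')^{-1}(\gamma)$ isotopic to $\delta$. Degrees of maps between curves are taken without sign. We call $\Gamma$ an \emph{obstruction} if this matrix has spectral radius at least $1$. A \emph{Levy curve} is an essential curve $\gamma$ that is isotopic to a degree one component of $(F')^{-p}(\gamma)$ for some $p\ge1$.

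Call a path in $S^2\setminus Y$ \emph{tame} if it is a finite concatenation of paths, each lying in a ray or in $\C_1\sqcup\C_2$. Every path is homotopic to a tame one with the same endpoints, and every simple closed curve is isotopic to a tame one.

\begin{lem}\label{tame}
Let $\beta$ be a tame path.
\begin{enumerate}
\item[(a)] For each $\epsilon>0$ there is an $N$ such that every lift of $\beta$ under an iterate of $F$ splits into at most $N$ paths of diameter less than $\epsilon$.
\item[(b)] A sequence of lifts under $F^{k_n}$, with $k_n\to\infty$, has a subsequence whose Hausdorff limit lies in a connected union of finitely many rays.
\end{enumerate}
\end{lem}

\begin{proof}
By (P3), the lifts of the planar pieces shrink to points of $J_1\cup J_2$. The other pieces lift into rays, and by (P1) the rays form a compact family of arcs. The number of pieces does not change under lifting. Both claims follow.
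\end{proof}

\begin{lem}\label{nolevy}
The map $F'$ has no Levy curve.
\end{lem}

\begin{proof}
Let $\gamma_0\subset S^2\setminus Y$ be a tame Levy curve, and let $\gamma_1$ be a degree one component of $F^{-p}(\gamma_0)$ isotopic to it. Lift the isotopy repeatedly. This gives curves $\gamma_n$, all isotopic to $\gamma_0$, such that $F^p:\gamma_{n+1}\to\gamma_n$ is a homeomorphism. Let $\beta_0$ be a tame path homotopic to the track of a point under the first isotopy. It has a lift $\beta_n$ under $F^{np}$ that joins $\gamma_n$ to $\gamma_{n+1}$.

By Lemma \ref{tame}(b), a subsequence of $\gamma_n\cup\beta_n\cup\gamma_{n+1}$ converges into a connected finite union $T$ of rays. Since $F^p(\gamma_{n+1})=\gamma_n$, the class $Z$ containing $T$ satisfies $F^p(Z)=Z$.

Suppose that $T$ contains a loop. By our standing assumption, $Z$ is not rational. By (P2), it has no vertex of valence greater than two, so it equals that loop. But then $F^p$ preserves the finite set of its angles, and these angles are rational. This contradiction shows that $T$ is a tree.

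Either $T$ is disjoint from $Y$, or it lies in one component of $Y$. So $T$ has a disk neighborhood that meets at most one component of $Y$. Some $\gamma_n$ lies in this neighborhood and is therefore not essential, a contradiction.
\end{proof}

\begin{lem}\label{noobs}
The map $F'$ has no obstruction.
\end{lem}

\begin{proof}
Otherwise there is an obstruction $\Gamma$ with irreducible matrix. Then each curve of $\Gamma$ has a preimage component isotopic to a curve of $\Gamma$, and is itself isotopic to a component of $(F')^{-1}(\Gamma)$. Call the disk components of $\Sigma\setminus\Gamma$ \emph{caps}.

If one cap contains both critical values, then all components of $(F')^{-1}(\Gamma)$ have degree one. Any cycle in the graph of the matrix then gives a Levy curve.

So assume that no cap contains both. The preimage of a cap $D$ then consists of disks. Consider such a disk $D'$ whose boundary is isotopic to some $\delta\in\Gamma$; each cap has at least one. The side of $\delta$ that contains the same marked points as $D'$ is a cap. Indeed, another curve of $\Gamma$ on that side would separate these marked points. So would a component of $(F')^{-1}(\Gamma)$, which would then meet $D'$.

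Different disks $D'$ are disjoint, so they give different caps. By counting, each cap $D$ has exactly one such disk $D'$. Irreducibility now shows that every curve of $\Gamma$ bounds a cap, and that the matrix is a cyclic permutation matrix with weights $1$ or $1/d$. Its spectral radius is at least $1$, so all weights equal $1$. Again there is a Levy curve, contrary to Lemma \ref{nolevy}.
\end{proof}

\begin{prop}\label{rational}
The map $(F')^2$ is Thurston equivalent to a rational map.
\end{prop}

\begin{proof}
The maps $F'$ and $(F')^2$ have the same orbifold. The claim is automatic if $\#P'\le3$. Otherwise, the orbifold is hyperbolic or has signature $(2,2,2,2)$.

\textbf{Case 1:} the orbifold is hyperbolic. We use Pilgrim's form \cite{Pil01} of Thurston's theorem \cite{DH93}. It says that if $(F')^2$ is not equivalent to a rational map, then the essential curves whose hyperbolic lengths tend to zero under Thurston's iteration form an obstruction $\Gamma$ for $(F')^2$. This multicurve does not depend on the initial conformal structure $\tau$.

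Let $\sigma$ denote the pullback of conformal structures by $F'$. If $\gamma\in\Gamma$ and $\gamma'$ is an essential component of $(F')^{-1}(\gamma)$, then
$$\ell_{\sigma^{2n}(\sigma\tau)}(\gamma')\le d\,\ell_{\sigma^{2n}\tau}(\gamma)\longrightarrow0 .$$
So $\gamma'$ is isotopic to a curve of $\Gamma$. Hence the Thurston matrix of $(F')^2$ on $\Gamma$ is the square of that of $F'$. Thus $\Gamma$ is an obstruction for $F'$, contrary to Lemma \ref{noobs}.

\textbf{Case 2:} the signature is $(2,2,2,2)$. Then $d=2$, and $F'$ lifts to a covering of the torus that doubly covers $\Sigma$. The lift acts on homology by an integer matrix $A$ with $\det A=\pm2$. By \cite[Section 9]{DH93}, it is enough to show that $A^2$ is scalar or has non-real eigenvalues.

Take a primitive vector $v\in\Z^2$ and a tame essential curve $\gamma$ whose lift to the torus has class $\pm v$. A component of $F^{-n}(\gamma)$ of degree $e$ has class $\pm eA^{-n}v$, and it is a concatenation of $e$ lifts of $\gamma$. By Lemma \ref{tame}(a), these paths have uniformly bounded diameters when lifted to the orbifold cover $\R^2\to\Sigma$. So the vectors $A^{-n}v$ are bounded, and no eigenvalue of $A$ has modulus less than $1$. An eigenvalue $\pm1$ would have a primitive integer eigenvector, and this would give a Levy curve.

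Thus both eigenvalues have modulus greater than $1$. If $\det A=-2$, this forces $\operatorname{tr}A=0$, so $A^2=2I$. If $\det A=2$, it forces $|\operatorname{tr}A|\le2$, so $A^2$ equals $-2I$ or has non-real eigenvalues.
\end{proof}

\section{The semi-conjugacy for the first iterate}\label{semi}

\begin{thm}[Rees \cite{Ree92}, Shishikura \cite{Shi00}]\label{RS}
Suppose that the degenerate mating of two monic postcritically finite polynomials of equal degree is Thurston equivalent to a rational map $R$. Then there is a semi-conjugacy $\phi$ from the formal mating to $R$ with the following properties. It is a uniform limit of orientation-preserving homeomorphisms, its fibers are the ray classes, and it maps the interiors of the filled Julia sets conformally onto the Fatou set of $R$.
\end{thm}

\begin{prop}\label{sufficient}
If every rational class is a tree, then $F$ is realizable.
\end{prop}

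\begin{proof}
Proposition \ref{rational} and Theorem \ref{RS} give $\phi$ and $R$ with $\phi\circ F^2=R\circ\phi$. The map $F$ is open and maps classes onto classes, so it descends to a continuous open map $g$ of $\EC$. Since $g^2=R$, the map $g$ is finite-to-one. By Sto\"ilow's theorem, $g=S\circ\psi$, where $\psi$ is an orientation-preserving homeomorphism and $S$ is rational or anti-rational. As $\phi$ has degree one, $S$ is anti-rational for type A and rational for type B. On the Fatou set of $R$, the map $g$ is conformally conjugate to $f$, so $\psi$ is conformal there.

The map $S_1=\psi\circ S\circ\psi$ satisfies $S\circ S_1=R$. So it is anti-rational or rational together with $S$. It follows that
$$\psi\circ R\circ\psi^{-1}=S_1\circ S$$
is rational.

\textbf{Case 1:} $R$ is not a flexible Latt\`es map. By the uniqueness part of Thurston's theorem \cite{DH93}, $\psi$ is isotopic, relative to the postcritical set, to a M\"obius map $M$ that conjugates $R$ to $S_1\circ S$. The map $M^{-1}\circ\psi$ commutes with $R$. Lifting by $R^n$ an isotopy from $M^{-1}\circ\psi$ to the identity gives an isotopy between the same two maps. The tracks of points of the Julia set shrink as $n\to\infty$, because $R$ is subhyperbolic. So $M^{-1}\circ\psi$ fixes the Julia set pointwise. It is conformal on the Fatou set, so it is the identity. Thus $G=g=S\circ M$ realizes $F$.

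\textbf{Case 2:} $R$ is a flexible Latt\`es map. Then $g$ is a self-covering of the $(2,2,2,2)$ orbifold of $R$. It lifts to a homeomorphism $\tilde g$ of $\C$ at bounded distance from a real linear map $L$. The square $\tilde g^2$ is a lift of $R$. After a translation, it is $z\mapsto mz$ with $m\in\Z$ and $|m|\ge2$. Since $\tilde g$ commutes with its square,
$$\tilde g(z)=m^{-n}\tilde g(m^nz)\longrightarrow L(z).$$
So $\tilde g=L$ and $L^2=mI$. The map $L/\sqrt{|m|}$ has finite order, so it preserves an inner product. In the complex structure defined by this inner product, $g$ is anti-rational for type A and rational for type B. The Fatou set is empty, so this change of structure does not affect condition (3) of Definition \ref{realizable}.
\end{proof}

\section{Long invariant loops}\label{long}

In the next example and proposition, $F$ is of type A with $d=2$ and $c_1=-2$. Then $J_1=[-2,2]$, and the rays $R_t$ and $R_{-t}$ have the same endpoint in $J_1$.

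\begin{exam}
For $c_2=-2$, the fixed rays $R_{1/3}$ and $R_{2/3}$ form an invariant loop with $r=1$. For $c_2=-2e^{2\pi i/3}$, the set $J_2$ is a rotated copy of $[-2,2]$, in which $R_t$ meets $R_{1/3-t}$. Now there is no loop of two rays. However, the angles
$$1/9,\quad 2/9,\quad 7/9,\quad 5/9,\quad 4/9,\quad 8/9$$
form an invariant loop, in this order. So the two-ray criterion of \cite{LLM22} for critically fixed maps does not extend to unicritical maps.
\end{exam}

\begin{prop}\label{everyr}
For every odd $r\ge3$, there is a postcritically finite $\bar z^{\,2}+c_2$ whose formal mating with $\bar z^{\,2}-2$ has an invariant loop of $2r$ rays.
\end{prop}

\begin{proof}
Every angle that is strictly preperiodic under $t\mapsto-2t$ is an external angle of the critical value of some quadratic anti-polynomial with strictly preperiodic critical point (see \cite{IM16} and \cite[Section 2]{LLMM}). Put $\theta=2^{-r}$, and choose $c_2$ in this way so that $R_\theta$ ends at $c_2$. Then $J_2$ is a dendrite. The two preimages of $R_\theta$ end at the origin of $\C_2$ and divide the equator into the arcs
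$$I^+=\Big(-\frac\theta2,\ \frac12-\frac\theta2\Big),\qquad I^-=\Big(\frac12-\frac\theta2,\ 1-\frac\theta2\Big).$$
They also divide $J_2$ into two subdendrites that meet at the origin, and $f$ is injective on each.

Let $N=2^r+1$ and $t_j=(-2)^j/N$. Since $r$ is odd, $t_{j+r}=t_j$ in $\R/\Z$. The angles $t_j$ and $2t_j=-t_{j+1}$ are the $2r$ distinct angles $\pm2^k/N$, $0\le k<r$. We have $1/N<\theta<2/N$. Hence $I^+$ contains $2^k/N$ for $k\le r-2$, while $I^-$ contains $2^{r-1}/N=\frac12-\frac1{2N}$ and all the angles $-2^k/N$. It follows that $t_j$ and $2t_j$ always lie in the same arc:
\begin{itemize}
\item for even $j\le r-3$, both lie in $I^+$;
\item for odd $j\le r-2$, both lie in $I^-$;
\item for $j=r-1$, they are $2^{r-1}/N$ and $-1/N$, which lie in $I^-$.
\end{itemize}

Let $\alpha_j\subset J_2$ be the arc, possibly a point, that joins the endpoints of $R_{t_j}$ and $R_{2t_j}$. It lies in one of the two subdendrites, so $f$ maps it homeomorphically onto $\alpha_{j+1}$. Thus $\alpha_j$ is a lift of itself under $f^{2rn}$ for every $n$. By (P3), it is a point.

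So $R_{t_j}$ meets $R_{2t_j}$ in $J_2$, and $R_{2t_j}$ meets $R_{t_{j+1}}$ in $J_1$. These $2r$ distinct rays form a closed chain that is invariant under $F$. The chain lies in the core of a fixed finite class. By Proposition \ref{typeA}, that core is a loop, so it equals the chain.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{necessary} and Propositions \ref{fixed} and \ref{sufficient}, $F$ is realizable if and only if no fixed finite class contains a loop. For type A, Proposition \ref{typeA} shows that this means there is no invariant loop. The other claims in (A) are Propositions \ref{odd} and \ref{everyr}, together with the example for $r=1$.

For type B, the fixed angles of $t\mapsto-dt$ are the $k/(d+1)$. If $F$ is not realizable, then two fixed rays meet in $J_1$, by Proposition \ref{typeB}. Conversely, suppose that two fixed rays meet at $x\in J_1$. Then they also meet at $F(x)\in J_2$, so they form a loop in a fixed finite class.
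\end{proof}

Proposition \ref{odd} also gives a case of (A) in which the fixed rays decide.

\begin{cor}
For type A, suppose that one of the two Julia sets has no point of odd period $p\ge3$ at which two rays land, as is the case for $\bar z^{\,2}-1$. Then the anti-polynomials are mateable if and only if no two fixed rays have both endpoints in common.
\end{cor}

\end{document}
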